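# Sharp Multiplicative Tail Bounds for Queueing Networks: From Heavy Traffic to Large Deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In heavy traffic, the steady-state queue length vector $Q$ of a generalized Jackson network, scaled by the spare capacity $\epsilon$, converges to the stationary law $\pi$ of a reflected Brownian motion. This limit gives no control on the relative error of small probabilities. We prove that for every tail event $A$ at distance $x$ from the origin, the ratio $\mathbb P(\epsilon Q\in A)/\pi(A)$ lies between $e^{-C\epsilon(1+x)}$ and $e^{C\epsilon(1+x)}$. One constant $C$ serves all thresholds and all small $\epsilon$, and both terms in the exponent are of optimal order. The network may have any number of stations, feedback, and renewal primitives with bounded mean residual life. It follows that the Brownian approximation has vanishing relative error for $x=o(1/\epsilon)$, and that the heavy-traffic and large-deviation limits commute with error $O(\epsilon)$. The same bound holds for discrete time networks of join-the-shortest-queue stations. The proof runs the Brownian motion from the stationary law of the queue and shows, through a Harnack inequality, that the logarithm of every probability moves at speed $O(\epsilon)$.

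## 1. Introduction

A service guarantee usually says that the backlog may exceed a given level only with a given small probability. For most networks this probability has no closed form, and two asymptotic theories are used in its place. Heavy-traffic (HT) theory sends the spare capacity $\epsilon$ to zero and describes queue lengths of order $1/\epsilon$. Large-deviations (LD) theory fixes the load and finds the exponential decay rate as the level grows. Neither tells us whether the HT approximation of a small probability is correct within a factor of two.

Jhunjhunwala, Hurtado-Lange and Maguluri [1] asked for tail bounds that hold at positive $\epsilon$ and finite level, with multiplicative error. For a single-server queue and for join-the-shortest-queue (JSQ) routing, they bounded $\mathbb P(\epsilon q>x)$ by $Cxe^{-\theta(\epsilon)x}$, where $\theta(\epsilon)$ converges to the HT rate. These systems have one bottleneck, so their limit is exponential. With several bottlenecks, the limit is a multidimensional reflected Brownian motion (RBM). Its stationary law is rarely explicit, and the transform equation contains an unknown boundary term for every station.

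We solve the problem for open networks with any number of bottlenecks. We compare the network directly with the RBM, so neither tail has to be computed.

### 1.1. Main contribution

#### 1.1.1. Generalized Jackson networks

Let $Z_\infty$ have the stationary law $\pi$ of the limiting RBM. Theorem 1 implies that for every station $i$, every $x\ge0$ and every small $\epsilon$,
$$
e^{-C\epsilon(1+x)}\le\frac{\mathbb P(\epsilon Q_i>x)}{\mathbb P(Z_{\infty,i}>x)}\le e^{C\epsilon(1+x)}. \tag{1}
$$
The same holds for the total queue length, the longest queue, and joint tails. This one inequality covers three regimes.

| Regime | Threshold | Consequence |
|---|---|---|
| HT | $x=O(1)$ | relative error $O(\epsilon)$ |
| Moderate deviations | $1\ll x\ll1/\epsilon$ | relative error $O(\epsilon x)$, which vanishes |
| LD | $x\gtrsim1/\epsilon$ | log-probabilities agree within a factor $1+O(\epsilon)$ |

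All three orders are attained by the $M/M/1$ queue.

#### 1.1.2. Discrete time networks of JSQ stations

Theorem 10 gives the same bound when each station is a load-balancing system, so that state space collapse (SSC) is involved. With one station, this model contains the single-server queue of [1] and, for a fixed number of servers, its JSQ system. For $x=o(1/\epsilon)$, the factor $Cx$ is then replaced by $1+o(1)$.

### 1.2. Key aspects of our approach

Start the RBM from the stationary law of the scaled network, and let $p(t)$ be the probability that it lies in $A$ at time $t$. Then $p$ interpolates between $\mathbb P(\epsilon Q\in A)$ and $\pi(A)$. We prove that $|(\log p)'(t)|\le C\epsilon$ for $t\ge1$, for every event $A$. An event at distance $x$ equilibrates in time $O(1+x)$, which explains (1).

Three ingredients make this work.

1. Local derivative bounds for the RBM semigroup hold up to the corners of the orthant. They come from convexity of the reflection map.
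2. Drift estimates for the network hold after weighting by any slowly varying function. They therefore remain informative on rare events.
3. A Harnack inequality bounds the resulting weights by values of $p$ at later times. A backward continuity argument then closes the estimate.

Times $t\le1$ would contribute $\epsilon\log(1/\epsilon)$. We remove the logarithm by comparing with a one-dimensional solution near each facet of $A$.

### 1.3. Related work

The process limit for generalized Jackson networks is due to Reiman [2]. Convergence of stationary laws was proved in [3, 4, 5]. LD principles for the stationary laws are given by Majewski [6] for the RBM and by Puhalskii [7] for the network; see also [8] for the moderate-deviation scaling. These LD results determine $\log\mathbb P$ only up to $o(x)$.

Multiplicative approximations are classical for one queue [9]. Braverman, Dai and Fang [10] prove a bound of the form (1) for the Erlang-C model, for $x=O(1/\epsilon)$. Wang and Maguluri [11] treat queues with abandonment and JSQ, and [12] surveys the transform method. We know of no relative error bound for general networks whose limit is an RBM of dimension two or more. Braverman and Scully [13] point out that the derivative bounds required by Stein's method are lacking even for two queues in tandem. We need a local form of such bounds and prove it below.

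Several of our tools are borrowed. Generator comparison goes back to Barbour [14] and was developed for queues by Gurvich [15]. Compensating the queue length by residual times follows [5, 13]. Coupling by a change of measure is from [16], and the point-selection proof of a Harnack inequality is in the tradition of [17]. Our corner estimate is a quantitative relative of the boundary property in [18]. The SSC drift computation follows [19].

## 2. Generalized Jackson networks

### 2.1. Model

There are $d$ stations. Station $i$ has one first-come-first-serve buffer and $n_i$ identical servers, each of rate $\mu_i/n_i$. Its external arrivals form a renewal process of rate $\alpha_i\ge0$. A job completed at $i$ moves to $j$ with probability $P_{ij}$ and otherwise leaves. The matrix $P$ has spectral radius less than one. Put $R=I-P^{\mathsf T}$, with columns $R_i$. Let $\Theta_i$ be the covariance matrix of a vector that equals $e_j$ with probability $P_{ij}$ and $0$ otherwise.

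All primitives are independent. Interarrival and service times are multiples of fixed, strictly positive, unit-mean random variables, with variances $\sigma_{a,i}^2$ and $\sigma_{s,i}^2$. Each of these variables $T$ satisfies
$$
\sup_{a\ge0:\ \mathbb P(T>a)>0}\mathbb E[T-a\mid T>a]<\infty. \tag{2}
$$
This includes all bounded, phase-type and gamma laws.

The rates depend on $\epsilon$ and are bounded. For a fixed vector $\beta>0$ and a fixed positive definite matrix $\Sigma$, we assume
$$
\mu=R^{-1}\alpha+\epsilon\beta,\qquad \Sigma^\epsilon=\Sigma+O(\epsilon), \tag{3}
$$
where
$$
\Sigma^\epsilon=\operatorname{diag}(\alpha_i\sigma_{a,i}^2)+\sum_i\mu_i\big(\sigma_{s,i}^2R_iR_i^{\mathsf T}+\Theta_i\big).
$$
The queue lengths, the set of busy servers, and the elapsed interarrival and service times form a Markov process. We let $Q$ be the vector of job counts under any stationary law of this process; see [20] for existence.

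Write $\mathbb O=[0,\infty)^d$, $\mathbb O^\circ=(0,\infty)^d$ and $b=-R\beta$. Face $i$ is the set $\{z\in\mathbb O:z_i=0\}$. The RBM [21] is
$$
Z(t)=z+\xi(t)+RL(t)\in\mathbb O,\qquad \xi(t)=bt+\Sigma^{1/2}W(t).
$$
Here $W$ is a standard Brownian motion, and $L_i$ is continuous, nondecreasing, starts at $0$ and increases only when $Z_i=0$. Let $\mathcal P_t$ be its semigroup and $\mathcal L=\frac12\Sigma:D^2+b\cdot\nabla$.

Since $R^{-1}b<0$, the RBM has a unique stationary law $\pi$ [22]. By the geometric ergodicity theorem of [23], every Borel $h:\mathbb O\to[0,1]$ satisfies
$$
|\mathcal P_th(z)-\pi(h)|\le Ce^{C|z|-ct}. \tag{4}
$$

Fix distinct unit vectors $\zeta_1,\dots,\zeta_m\in\mathbb O$. A **tail event** is a set $A$ formed by unions and intersections from the sets
$$
\{z\in\mathbb O:\zeta_k\cdot z>x_k\},\qquad k=1,\dots,m,
$$
where $x_1,\dots,x_m$ are arbitrary real thresholds. Put $d_A(z)=\operatorname{dist}(z,A)$ and $|A|=d_A(0)$.

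Throughout, $|\cdot|$ is the Euclidean norm and $B(z,r)$ is an open ball. Positive constants $C,c$ depend only on the fixed model data and on the $\zeta_k$. They never depend on $\epsilon$, the thresholds, or a test function.

### 2.2. Results for generalized Jackson networks

**Theorem 1.** *There are $C,\epsilon_0>0$ such that for every $\epsilon\le\epsilon_0$ and every tail event $A$,*
$$
e^{-C\epsilon(1+|A|)}\le\frac{\mathbb P(\epsilon Q\in A)}{\pi(A)}\le e^{C\epsilon(1+|A|)}. \tag{5}
$$

**Corollary 2.** *For all small $\epsilon$, the following hold.*

*(a) Uniformly over tail events with $|A|\le1/\epsilon$, we have $\mathbb P(\epsilon Q\in A)/\pi(A)=1+O(\epsilon(1+|A|))$.*

*(b) Every tail event satisfies $|\mathbb P(\epsilon Q\in A)-\pi(A)|\le C\epsilon e^{-c|A|}$. In particular, the multivariate Kolmogorov distance between $\epsilon Q$ and $\pi$ is $O(\epsilon)$.*

*(c) Every tail event satisfies*
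$$
\limsup_{x\to\infty}\Big|\frac1x\log\mathbb P(\epsilon Q\in xA)-\frac1x\log\pi(xA)\Big|\le C\epsilon|A|.
$$

*Proof.* Part (a) is immediate, and (c) is (5) applied to $xA$. For (b), combine (5) with the bound $\mathbb P(\epsilon Q\in A)\le Ce^{-c|A|}$, which follows from Lemma 8 below. ∎

#### 2.2.1. Discussion on terms in Theorem 1

- **Sharpness.** Take the $M/M/1$ queue with $\alpha=1$ and $\mu=1+\epsilon$. Then $\pi$ is exponential with mean one. For $x\in\epsilon\mathbb Z_+$, the logarithm of the ratio in (1) is
$$
x-(x/\epsilon+1)\log(1+\epsilon)=\tfrac12\epsilon x-\epsilon+O(\epsilon^2(1+x)).
$$
Neither term in the exponent can be improved, and the ratio need not tend to one when $x$ is of order $1/\epsilon$.
- **No pre-exponent loss.** The tail of $\pi$ may carry a nontrivial prefactor. Bound (5) transfers it to the network without identifying it. If $\pi$ is a product of exponentials with rates $\theta_i$, then for $x\in\mathbb O$ we obtain $\mathbb P(\epsilon Q_i>x_i\ \forall i)=\exp(-\theta\cdot x+O(\epsilon(1+|x|)))$.
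- **Scope.** The constants are not explicit, and they depend on the numbers of stations and servers. Many-server limits, non-bottleneck stations and singular $\Sigma$ are not covered. Nor are limits whose reflection matrix is not of the form $I-P^{\mathsf T}$.

### 2.3. Regularity of the Brownian limit

The reflection map is Lipschitz (Appendix A). Hence, for every $\lambda>0$, $0<t\le1$ and $\rho\in\mathbb R$,
$$
\mathbb P_y\Big(\sup_{s\le t}|Z(s)-y|\ge\rho\Big)\le C_\lambda e^{-\lambda\rho/\sqrt t}. \tag{6}
$$

For $r\le1$, let $\mathcal C_r(t,z)=(t-r^2,t]\times(\mathbb O\cap B(z,r))$. Call a bounded Borel function $v$ on this cylinder **caloric** if
$$
v(s,y)=\mathbb E_y\,v(s-\tau,Z(\tau))
$$
whenever the stopping time $\tau$ keeps the space-time path in a compact subset of the cylinder. Any filtration in which $W$ is a Brownian motion is allowed. The function $\mathcal P_th$ is caloric for $t>0$. In $\mathbb O^\circ$, caloric functions are smooth and solve $\partial_tv=\mathcal Lv$.

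Let $\delta(z)$ be the second smallest coordinate of $z$, with $\delta=\infty$ if $d=1$.

**Proposition 3.** *Let $v$ be caloric on $\mathcal C_r(t,z)$ with $|v|\le N$. Then $v(t,\cdot)$ is $CN/r$-Lipschitz on $\mathbb O\cap B(z,r/4)$. If $z\in\mathbb O^\circ$, then at $(t,z)$,*
$$
|R_i\cdot\nabla v|\le\frac{CNz_i}{r^2},\qquad |\partial_tv|+|D^2v|\le\frac{CN}{r^2},\qquad |D^3v|\le\frac{CN}{r^2}\Big(\frac1r+\frac1{\delta(z)}\Big).
$$

**Proposition 4.** *There are constants $m_0>0$ and $C_H\ge1$ such that the following hold for $r\le1$ and $y,z\in\mathbb O$.*

*(a) If $|y-z|\le2r$, $\tau\in[r^2,3r^2]$ and $0<\rho\le r$, then $\mathbb P_z(|Z(\tau)-y|\le\rho)\ge c(\rho/r)^{m_0}$.*

*(b) Let $h\ge0$ be bounded and Borel, and let $k\ge1$ be an integer. If $|y-z|\le kr$ and $\max(r^2,t-r^2)\le s\le t$, then*
$$
\mathcal P_sh(y)\le C_H^k\,\mathcal P_{t+kr^2}h(z).
$$

Both propositions are proved in Appendix A. The proofs do not use the sign of the drift.

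### 2.4. Proof of Theorem 1

An **$r$-weight** is a bounded function $\varphi\ge0$ on $\mathbb O$ such that $\varphi(z')\le e^{|z-z'|/r}\varphi(z)$ for all $z,z'$. The proof uses the network only through the following condition.

**Condition N.** There are right-continuous processes $X,Y,M$ on $[0,1]$, adapted to a filtration $(\mathcal F_t)$, with $Y(0)=M(0)=0$ and
$$
X(t)=X(0)+\epsilon\big(\epsilon bt+RY(t)+M(t)\big)\in[\epsilon,\infty)^d.
$$
There are also adapted random matrices $H(0),H(1)$ and a constant $\kappa\ge1$, independent of $\epsilon$, with these properties.

- **(N1)** $(X(0),H(0))$ and $(X(1),H(1))$ have the same law. Also $|H(0)|\le\kappa$ and $|X(0)-\epsilon Q|\le\kappa\epsilon$.
- **(N2)** $Y$ is nondecreasing, $|Y(1)|\le\kappa$, and $M$ is a martingale. The variable $\Xi=\sup_t|X(t)-X(0)|/\epsilon$ satisfies $\mathbb E[e^{2\Xi}\mid\mathcal F_0]\le\kappa$.
- **(N3)** $\big|\mathbb E[M(1)M(1)^{\mathsf T}-\Sigma-H(1)+H(0)\mid\mathcal F_0]\big|\le\kappa\big(\epsilon+\mathbb E[|Y(1)|\mid\mathcal F_0]\big)$.
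- **(N4)** For every $\kappa\epsilon$-weight $\varphi$ and every $i$,
$$
\mathbb E\int_0^1\varphi(X(t))\,e^{X_i(t)/(\kappa\epsilon)}\,dY_i(t)\le\kappa\,\mathbb E\varphi(X(0)).
$$

Here $Y$ is unused service, and (N4) says that it is wasted only near the boundary.

**Lemma 5.** *The network of Section 2.1 satisfies Condition N.*

From now on, assume Condition N, take $\epsilon$ small, and abbreviate $\mathbb E\varphi(X(0))$ to $\mathbb E\varphi$. Define
$$
\nu_i(\varphi)=\frac1\epsilon\,\mathbb E\int_0^1\varphi(X(t))\,dY_i(t),\qquad \nu=\sum_i\nu_i,\qquad \nu^*(\varphi)=\sum_i\nu_i\big(\varphi\,e^{z_i/(2\kappa\epsilon)}\big).
$$

**Lemma 6.** *Let $g\in C^3(\mathbb O^\circ)$ be bounded with bounded gradient. Suppose $|D^2g|\le\varphi_2$ on $\mathbb O^\circ$ and $|D^3g|\le\varphi_3$ on $[\epsilon,\infty)^d$, where $\varphi_2,\varphi_3$ are $\epsilon$-weights. Then*
$$
\Big|\mathbb E\mathcal Lg+\sum_i\nu_i(R_i\cdot\nabla g)\Big|\le C\epsilon\big(\mathbb E\varphi_2+\mathbb E\varphi_3+\nu(\varphi_2)\big). \tag{7}
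$$
*Suppose also that $\varphi_2$ is a $4\kappa\epsilon$-weight and that $R_i\cdot\nabla g\to0$ as $z_i\downarrow0$, for every $i$. Then*
$$
|\mathbb E\mathcal Lg|\le C\epsilon\big(\mathbb E\varphi_2+\mathbb E\varphi_3+\nu^*(\varphi_2)\big). \tag{8}
$$

The next lemma bounds the mass near hyperplanes and near subspaces of codimension two. Put
$$
\omega_1(y)=\frac{\epsilon^2}{(\epsilon+|y|)^3},\qquad \omega_2(y)=\frac1{\epsilon+|y|}.
$$

**Lemma 7.** *Let $\ell:\mathbb R^d\to\mathbb R^k$, with $k\in\{1,2\}$, be affine and onto. There are $K_0\ge4\kappa$ and $C$, depending on $\ell$ only through its linear part, such that for $K_0\epsilon\le r\le1$ and every $r$-weight $\varphi$,*
$$
\nu^*(\varphi)\le\frac Cr\,\mathbb E\varphi,\qquad \mathbb E[\varphi\,\omega_k(\ell)]\le\frac Cr\,\mathbb E\varphi.
$$

Only finitely many linear parts occur below, so one $K_0$ serves all of them. On $[\epsilon,\infty)^d$ we have $1/\delta\le C\Omega$, where $\Omega(z)=\sum_{i<j}\omega_2((z_i,z_j))$. Each $\omega_k(\ell)$ is within constant factors of a $2\epsilon$-weight: replace $\epsilon$ in its denominator by a large multiple of $\epsilon$. We may therefore use these functions as factors of $\varphi_3$.

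**Lemma 8.** *There is $\eta>0$ such that $\mathbb Ee^{\eta|X(0)|}\le C$.*

Lemmas 5–8 are proved in Appendix B. We now come to the central estimate, which holds for arbitrary events.

Let $h:\mathbb O\to[0,1]$ be Borel with $\pi(h)>0$. Put
$$
v(t,z)=\mathcal P_th(z),\qquad p(t)=\mathbb E\,v(t,X(0)).
$$
With $\Lambda=1+\log C_H$ and $r=r(t)=\frac12\min(\sqrt t,1)$, define the envelope
$$
\varphi_t^h(z)=\sup\big\{v(s,y)e^{-\Lambda|y-z|/r}:\ y\in\mathbb O,\ t-r^2\le s\le t\big\}.
$$

**Proposition 9.** *There is a constant $K\ge8\Lambda K_0$ such that, for all such $h$ and all $t\ge t_0:=K^2\epsilon^2$,*
$$
\Big|\log\frac{p(t)}{\pi(h)}\Big|\le C\epsilon\Big(\frac1{\sqrt t}+\log\frac e{\pi(h)}\Big),\qquad \mathbb E\varphi_t^h\le Cp(t).
$$

*Proof.* By Proposition 3, $p$ is continuously differentiable and $p'(t)=\mathbb E\mathcal Lv(t,\cdot)$.

Suppose that, for some constant $a$ and some $(r/\Lambda)$-weight $\varphi$, we have $|v-a|\le\varphi(z)$ on $\mathcal C_r(t,z)$ for every $z$. Proposition 3 lets us apply (8) with
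$$
\varphi_2=Cr^{-2}\varphi,\qquad \varphi_3=Cr^{-2}(r^{-1}+\Omega)\varphi.
$$
Lemma 7 then gives
$$
|p'(t)|\le C\epsilon r^{-3}\,\mathbb E\varphi. \tag{9}
$$

*A bound on $(\log p)'$.* We may take $a=0$ and $\varphi=e^\Lambda\varphi_t^h$. Split the supremum defining $\varphi_t^h$ according to $(k-1)r\le|y-z|\le kr$. Proposition 4(b) gives
$$
\varphi_t^h(z)\le e^\Lambda\sum_{k\ge1}e^{-k}v(t+kr^2,z).
$$
Define $p^+(t)=\sum_{k\ge1}e^{-k}p(t+kr(t)^2)$. Then, for $t\ge t_0$,
$$
\mathbb E\varphi_t^h\le e^\Lambda p^+(t),\qquad |p'(t)|\le C_1\epsilon\,r(t)^{-3}p^+(t), \tag{10}
$$
where $C_1$ does not depend on $K$. Take $K\ge8C_1$, and $\epsilon$ so small that $t_0\le1$.

We claim that $p^+<2p$ on $[t_0,\infty)$. This holds for large $t$, since (4) gives $p(t)\to\pi(h)$ and $p^+(t)\to\pi(h)/(e-1)$. If the claim fails, let $t_*\ge t_0$ be the last time at which $p^+\ge2p$, and put $r_*=r(t_*)$.

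On $(t_*,\infty)$ we have $p>0$ and $|p'|\le2C_1\epsilon r_*^{-3}p$. Hence $p(t_*)>0$, and since $r_*\ge K\epsilon/2$,
$$
p(t_*+kr_*^2)\le e^{2C_1k\epsilon/r_*}p(t_*)\le e^{k/2}p(t_*).
$$
Thus $p^+(t_*)\le p(t_*)/(\sqrt e-1)<2p(t_*)$, a contradiction. The claim and (10) give the bound on $\mathbb E\varphi_t^h$, and also
$$
|(\log p)'(t)|\le C\epsilon(1+t^{-3/2}),\qquad t\ge t_0. \tag{11}
$$

*Large times.* Let $t\ge1$. The left side of (4) is at most one, so we may raise its bound to a small power. This lets us apply (9) with $a=\pi(h)$ and $\varphi(z)=\min(1,Ce^{\eta|z|-ct})$, where $\eta\le1$ is small enough for Lemma 8. Hence $|p'(t)|\le C\epsilon e^{-ct}$, and so $|p(t)-\pi(h)|\le C\epsilon e^{-ct}$.

For $t\ge T:=1+c^{-1}\log(1/\pi(h))$, it follows that $|p(t)/\pi(h)-1|\le C\epsilon$. For $t<T$, integrate (11) from $t$ to $T$. ∎

*Proof of Theorem 1.* Take $h=\mathbf 1_A$, and put
$$
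\ell_k(z)=\zeta_k\cdot z-x_k,\qquad \varphi_A=e^{-2\Lambda d_A}.
$$
We compare $\pi(A)$, $p(1)$, $p(t_0)$ and $\mathbb P(\epsilon Q\in A)$.

*Step 1: $\pi(A)$ and $p(1)$.* If $y\in A$, then $y+\mathbb O\subset A$. So Proposition 4(a) gives $v(1,y)\ge c$ on $A$. By Proposition 4(b), $v(1+k,z)\ge cC_H^{-k}$ for every integer $k>d_A(z)$. Integrating against $\pi$ over a fixed ball gives $\pi(A)\ge e^{-C(1+|A|)}$. We also have $\varphi_1^h\ge c\varphi_A$. Proposition 9 therefore yields
$$
\Big|\log\frac{p(1)}{\pi(A)}\Big|\le C\epsilon(1+|A|),\qquad \mathbb E\varphi_A\le Cp(1). \tag{12}
$$

*Step 2: $\mathbb P(\epsilon Q\in A)$ and $p(t_0)$.* Put $\rho(z)=\max(d_A(z),\min_k|\ell_k(z)|)$. The function $h$ is constant on $\mathbb O\cap B(z,\rho(z))$. By (6) and (N1), with $z=X(0)$,
$$
|v(t_0,z)-h(z)|+|h(\epsilon Q)-h(z)|\le Ce^{-4\Lambda\rho(z)/(K\epsilon)}\le C\epsilon\,\varphi_A(z)\sum_k\omega_1(\ell_k(z)).
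$$
Lemma 7 gives
$$
|\mathbb P(\epsilon Q\in A)-p(t_0)|\le C\epsilon\,\mathbb E\varphi_A. \tag{13}
$$

*Step 3: $p(t_0)$ and $p(1)$.* Let $U=\int_{t_0}^1v(t,\cdot)\,dt$, so that $p(1)-p(t_0)=\mathbb E\mathcal LU$.

Call $(\ell_k,\ell')$ a *transversal pair* if $\ell'$ is either some $\ell_l$ with $l\ne k$, or a coordinate $z_j$ with $e_j\ne\zeta_k$. Every such pair is an affine map onto $\mathbb R^2$. Define
$$
\Delta=\min\Big(1,\ \min_{\text{pairs}}(|\ell_k|+|\ell'|)\Big),\qquad F_t=\exp\Big(-\frac{4\Lambda\max(\Delta,d_A)}{\sqrt t}\Big).
$$
Then $F_t$ is a $\sqrt t/(8\Lambda)$-weight. The following claim is proved in Appendix B.

**Claim 1.** *On $\mathbb O^\circ$,*
$$
|D^2U|\le C\varphi_A+C\int_{t_0}^1\frac{F_t}{t}\,dt,
$$
$$
|D^3U|\le C\varphi_A\Big(1+\sum_k\omega_1(\ell_k)\Big)+C\int_{t_0}^1\frac{F_t}{t}\Big(\frac1{\sqrt t}+\frac1\delta\Big)dt.
$$

By Proposition 3, $R_i\cdot\nabla U\to0$ as $z_i\downarrow0$. Apply (8), and then Lemma 7 to $\varphi_A$ and to each $F_t$. This gives
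$$
|p(1)-p(t_0)|\le C\epsilon\Big(\mathbb E\varphi_A+\mathbb E\int_{t_0}^1t^{-3/2}F_t\,dt\Big).
$$
Since $F_t\le\varphi_Ae^{-2\Lambda\Delta/\sqrt t}$ for $t\le1$,
$$
\int_{t_0}^1t^{-3/2}F_t\,dt\le\frac{C\varphi_A}{\epsilon+\Delta}\le C\varphi_A\Big(1+\sum_{\text{pairs}}\omega_2((\ell_k,\ell'))\Big).
$$
Another application of Lemma 7 shows that $|p(1)-p(t_0)|\le C\epsilon\,\mathbb E\varphi_A$.

Together with (12) and (13), this gives $|\mathbb P(\epsilon Q\in A)/p(1)-1|\le C\epsilon$. The first inequality in (12) completes the proof. ∎

## 3. Discrete time networks of JSQ stations

### 3.1. Model

Station $i$ now has $n_i$ servers with separate queues $q_{ij}$, and $Q_i=\sum_jq_{ij}$. Each slot brings external arrivals $a_i$ and potential services $s_{ij}$, which are integers in $[0,A_{\max}]$. The vectors $(a,s)$ are i.i.d. across slots, with arbitrary dependence within a slot. Their means are $\mathbb Ea_i=\alpha_i$ and $\mathbb Es_{ij}=\mu_i/n_i$.

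At the start of a slot, each station selects one of its shortest queues, and its external arrivals join that queue. Each server then completes up to $s_{ij}$ jobs. Completed jobs are routed independently according to $P$ and join the selected queue of their destination.

Put $\bar s_i=\sum_js_{ij}$. We assume (3) with
$$
\Sigma^\epsilon=\operatorname{Cov}(a-R\bar s)+\sum_i\mu_i\Theta_i.
$$
We also assume that $\alpha_i$ is bounded away from zero at each station with $n_i\ge2$. The RBM is defined as in Section 2.1.

### 3.2. Results for JSQ networks

**Theorem 10.** *Under any stationary law of this network, the vector $Q$ satisfies the conclusions of Theorem 1 and Corollary 2.*

For $d=1$ and $P=0$, the theorem reads
$$
\mathbb P(\epsilon Q>x)=\exp\Big(-\frac{2\beta x}{\Sigma}+O(\epsilon(1+x))\Big),\qquad x\ge0.
$$
The continuous time JSQ system of [1] is included by uniformization. For that system, [1] identifies the exact decay rate, so its bound is more precise when $x$ is far beyond $1/\epsilon$.

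### 3.3. Proof of Theorem 10

It suffices to check Condition N. Let $y_i$ be the total unused service at station $i$ in one slot, and let a superscript $+$ denote the next slot. Then
$$
Q^+-Q=a-R(\bar s-y)+D.
$$
Given $(q,a,s)$, the routing noise $D$ is centered, with covariance $\sum_i(\bar s_i-y_i)\Theta_i$.

Set $X(0)=\epsilon(Q+(1+|b|)\mathbf 1)$ and $H=0$. For $t<1$, let $Y(t)=M(t)=0$ and $\mathcal F_t=\sigma(q)$. At $t=1$, put
$$
Y(1)=y,\qquad M(1)=a-R\bar s-\epsilon b+D.
$$
Properties (N1)–(N3) follow at once.

For (N4), fix $i$. Put $q_j^\perp=q_{ij}-Q_i/n_i$ and $S=|q^\perp|$. If $y_i>0$, some $q_{ij}$ is less than $A_{\max}$, and so $X_i(1)\le C\epsilon(1+S)$. Increments are bounded. Thus (N4) holds for large $\kappa$ once we prove the weighted SSC bound
$$
\mathbb E[\varphi(X(0))e^{\vartheta S}]\le C\,\mathbb E\varphi \tag{14}
$$
for some $\vartheta>0$ and all $\kappa\epsilon$-weights $\varphi$, with $\vartheta$ and $C$ independent of large $\kappa$.

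If $n_i=1$, then $S=0$. Otherwise, consider the drift of $S^2$.

- Arrivals join a coordinate with $q_j^\perp\le-cS$.
- Potential services contribute no first-order term, since they have equal means and $\sum_jq_j^\perp=0$.
- Unused service occurs only where $q_j^\perp<A_{\max}$.

Hence $\mathbb E[(S^+)^2-S^2\mid q]\le-cS+C$. By concavity of the square root, $S$ has drift at most $-c$ when it is large. Since its increments are bounded, there is a small $\vartheta$ such that
$$
\mathbb E[e^{\vartheta S^+}\mid q]\le(1-c)e^{\vartheta S}+C.
$$
In particular, $e^{\vartheta S}$ is integrable in steady state. Finally, $\varphi(X(1))\le e^{C/\kappa}\varphi(X(0))$. For large $\kappa$, the bound above therefore gives
$$
\mathbb E[\varphi(X(1))e^{\vartheta S^+}\mid q]\le(1-c/2)\,\varphi(X(0))e^{\vartheta S}+C\varphi(X(0)).
$$
Taking stationary expectations proves (14). ∎

## Appendix A. Essential lemmas and regularity of the RBM

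Put $u=R^{-1}\mathbf 1\ge\mathbf 1$ and $\theta=1-1/\max_iu_i<1$. Then $P^{\mathsf T}u\le\theta u$. Define the norm $\|z\|=\max_i|(R^{-1}z)_i|/u_i$.

As in [21], for $w\in\mathbb R^d$ let $L^w$ be the unique fixed point of
$$
L_i(t)=\max\Big\{w_i,\ \sup_{s\le t}\big[(P^{\mathsf T}L(s))_i-\xi_i(s)\big]\Big\}. \tag{15}
$$
The right side is a $\theta$-contraction in the $u$-weighted supremum norm. It is also monotone and convex in $(w,L)$. By iteration, $L^w(t)$ is nondecreasing and convex in $w$, and Lipschitz in $(w,\xi)$ for the uniform norm.

If $Rw\in\mathbb O$, then $\xi+RL^w$ is the reflected path started at $Rw$. For general $w$, we have $L^w=L^{\bar w}$, where $\bar w=L^w(0)$ satisfies $R\bar w\in\mathbb O$.

**Lemma 11.** *Let $\tau\in(0,\infty]$. Let $Z,Z'$ be reflected paths driven by the same $\xi$, where $Z'$ receives the additional drift $-(Z'(s)-Z(s))/(\tau-s)$. Then $\|Z'(s)-Z(s)\|/(1-s/\tau)$ is nonincreasing on $[0,\tau)$.*

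*Proof.* The path $Z'$ exists by Picard iteration. The function $f=R^{-1}(Z'-Z)/(1-s/\tau)$ satisfies $df=(dL'-dL)/(1-s/\tau)$. Thus $f_i$ increases only when $Z_i'=0$. At such times $(Rf)_i\le0$, so
$$
f_i\le(P^{\mathsf T}f)_i\le\theta u_i\max_j|f_j|/u_j.
$$
The symmetric statement holds for decreases. Hence a coordinate at which $|f_j|/u_j$ is maximal and positive cannot move away from zero. ∎

**Lemma 12.** *Let $Z,Z'$ be driven by the same $\xi$ and start at points $z$ and $z+\eta R_i$ of $\mathbb O$, with $\eta>0$. Then, for $0<t\le1$,*
$$
\mathbb E\|Z'(t)-Z(t)\|\le C\eta(z_i+\eta)/\sqrt t.
$$

*Proof.* Put $G^w=L^w+R^{-1}\xi$ and $\Phi_t(w)=\mathbb E[\mathbf 1\cdot G^w(t)]$. The function $\Phi_t$ is convex, nondecreasing and Lipschitz on $\mathbb R^d$.

For $\lambda\ge1$, the path $\xi(\lambda\,\cdot)$ has the law of $s\mapsto\lambda bs+\sqrt\lambda\,\Sigma^{1/2}W(s)$. Lipschitz dependence on the path, with $\lambda=1+s/t$, gives
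$$
|\Phi_{t+s}(w)-\Phi_t(w)|\le Cs/\sqrt t,\qquad s>0.
$$
By the Markov property, $\Phi_{t+s}(w)=\mathbb E\Phi_t(G^w(s))$. Also $G^w(s)\ge w+R^{-1}\xi(s)$. Therefore
$$
\mathbb E\Phi_t\big(w+R^{-1}\Sigma^{1/2}W(s)\big)-\Phi_t(w)\le Cs/\sqrt t. \tag{16}
$$

The second difference $\Phi_t(w+y)+\Phi_t(w-y)-2\Phi_t(w)$ is nonnegative and convex in $y$. It is therefore at most its average over $B(y,|y|)$. For $s=|y|^2$, the Gaussian density in (16) is at least $c|y|^{-d}$ on that ball. So the second difference is at most $C|y|^2/\sqrt t$. Being both convex and semiconcave, $\Phi_t$ is $C^1$, and its gradient is $C/\sqrt t$-Lipschitz.

If $Rw$ lies on face $i$, then $w_i=(P^{\mathsf T}w)_i$. The term $s=0$ in (15) then shows that lowering $w_i$ does not change $L^w$. Thus $\partial_i\Phi_t(w)=0$. It follows that $\partial_i\Phi_t(R^{-1}z)\le Cz_i/\sqrt t$ for all $z\in\mathbb O$.

Finally, let $w=R^{-1}z$. The vector $R^{-1}(Z'(t)-Z(t))$ is nonnegative, and its coordinate sum has mean $\Phi_t(w+\eta e_i)-\Phi_t(w)$. Integrating the bound on $\partial_i\Phi_t$ proves the lemma. ∎

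*Proof of Proposition 3.* We write $\gamma$ for a sufficiently small constant. An estimate proved at the center of every cylinder holds throughout any fixed smaller concentric cylinder, with a larger constant.

*Step 1: the Lipschitz bound.* Fix $0<\Delta\le\gamma r$, and put $r_n=r/2-2^{-n}r/4$. Let $o_n$ be the supremum of $|v(s,y)-v(s,y')|$ over $(s,y)$ in the closure of $\mathcal C_{r_n}(t,z)$ and $y'\in\mathbb O$ with $\|y-y'\|\le\Delta$.

For such points, couple $Z$ from $y$ and $Z'$ from $y'$ as in Lemma 11, with $\tau=\gamma(r_{n+1}-r_n)^2$. The paths stay within $\|\cdot\|$-distance $\Delta$ and meet at time $\tau$. The added drift is at most $C\Delta/\tau$. By Girsanov's theorem, $Z'$ is an RBM under a measure with some density $\mathcal D$. By Pinsker's inequality, $\mathbb E|\mathcal D-1|\le C\Delta/\sqrt\tau$.

Stop at $\tau$, or earlier if $Z$ leaves $B(y,r_{n+1}-r_n)$. By (6), early stopping has probability at most $1/4$. The caloric identity under the two measures gives
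$$
o_n\le CN\Delta2^n/r+\tfrac14o_{n+1}.
$$
Since $o_n\le2N$, iteration yields $o_0\le CN\Delta/r$.

*Step 2: the boundary bound.* Drive $Z,Z'$ from $z$ and $z+\eta R_i$ by the same $\xi$, with $\eta$ small. Put $s_k=4^{-k}r^2/16$. Let $T$ be the minimum of $s_0$ and the exit time of $Z$ from $B(z,r/4)$. Step 1 gives
$$
|v(t,z+\eta R_i)-v(t,z)|\le\frac{CN}r\,\mathbb E\|Z'(T)-Z(T)\|.
$$

Let $E_k$ be the event that the oscillation of $\xi$ on $[s_{k+1},s_k]$ exceeds $\gamma2^{-k/2}r$. Then $\mathbb P(E_k)\le Ce^{-c2^{k/2}}$, so only finitely many $E_k$ occur. If none occurs, then $T=s_0$. If $k$ is the largest index that occurs, then $T\ge s_{k+1}$. By Lemma 11 with $\tau=\infty$,
$$
\|Z'(T)-Z(T)\|\le\|Z'(s_0)-Z(s_0)\|+\sum_k\mathbf 1_{E_k}\|Z'(s_{k+1})-Z(s_{k+1})\|.
$$
The two factors in each summand are independent. By Lemma 12, the expectation is at most $C\eta(z_i+\eta)/r$. Divide by $\eta$ and let $\eta\downarrow0$.

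*Step 3: second derivatives.* Time difference quotients of a caloric function are caloric on a slightly smaller cylinder. The same holds for difference quotients along a vector $e$, provided that $e_j=0$ for every face $j$ meeting the ball. Indeed, translation by a small multiple of $e$ then commutes with the reflection. We may thus apply estimates for caloric functions to these derivatives, by passing to the limit at interior points.

Relabel the coordinates so that $z_1\le\dots\le z_d$. The principal submatrices of $R$ are invertible. So there are vectors
$$
e^{(k)}=R_k-\sum_{j<k}c_{kj}R_j
$$
whose first $k-1$ coordinates vanish. They form a basis, and only finitely many such bases occur.

Put $\rho=\min(z_k,r)/4$. The cylinder $\mathcal C_{2\rho}(t,z)$ meets no face $j\ge k$. On it, Steps 1 and 2 give
$$
|e^{(k)}\cdot\nabla v|\le CN\min(z_k/r^2,1/r)\le CN\rho/r^2.
$$
Step 1, applied to this derivative at scale $\rho$, gives $|\nabla(e^{(k)}\cdot\nabla v)(t,z)|\le CN/r^2$. This bounds $D^2v$, and the equation $\partial_tv=\mathcal Lv$ bounds $\partial_tv$.

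*Step 4: third derivatives.* Step 1 applied to $\partial_tv$ gives $|\nabla\partial_tv|\le CN/r^3$ on $\mathcal C_{r/4}(t,z)$.

Put $\rho=\min(\delta(z),r)/8$. The cylinder $\mathcal C_{2\rho}(t,z)$ meets at most face $1$. On it, for $j\ne1$, the function $\partial_jv-\partial_jv(t,z)$ is bounded by $CN\rho/r^2$. Step 3 applied to this function gives $|D^2\partial_jv(t,z)|\le CN/(\rho r^2)$.

The only remaining derivative is $\partial_1^3v$. It is bounded by differentiating $\partial_tv=\mathcal Lv$ in $z_1$, since $\Sigma_{11}>0$. ∎

*Proof of Proposition 4.* (a) Suppose $\rho'\le1$, $|y-z|\le2\rho'$ and $\tau'\in[\rho'^2/2,3\rho'^2]$. With probability at least $c$, the free path $z+\xi$ stays within $\gamma\rho'$ of the linear path that reaches $y$ at time $\tau'$. That linear path is its own reflection. By the Lipschitz property, $|Z(\tau')-y|\le\rho'/2$ on this event.

Apply this successively with $\rho'=r,r/2,\dots,2^{-n}r$. Allot time $4^{-k}r^2$ to step $k\ge1$, and the rest of $\tau$ to the first step. This gives $\mathbb P_z(|Z(\tau)-y|\le2^{-n-1}r)\ge c^{n+1}$, which proves (a).

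(b) Write $v(t,z)=\mathcal P_th(z)$. By chaining along the segment from $y$ to $z$, it suffices to prove $v(s,y)\le C_Hv(t',z)$ for $s\ge r^2$, $|y-z|\le r$ and $t'-s\in[r^2,2r^2]$.

On $\mathcal C_r(s,y)$, put $f(s',y')=r-\max(|y'-y|,\sqrt{s-s'})$. Choose $(s',y')$ at which $f^{m_0}v$ is at least half its supremum, and let $\rho=f(s',y')$.

On $\mathcal C_{\rho/2}(s',y')$ we have $f\ge\rho/2$, and hence $v\le2^{m_0+1}v(s',y')$. By Proposition 3, $v(s',\cdot)\ge v(s',y')/2$ within distance $\gamma\rho$ of $y'$. Part (a) now gives
$$
v(t',z)=\mathbb E_z\,v(s',Z(t'-s'))\ge c(\rho/r)^{m_0}v(s',y')\ge c\,v(s,y).\qquad∎
$$

## Appendix B. Proof of results in Section 2

*Proof of Lemma 5.* Each arrival stream and each server is a clock, indexed by $k$. Let $\tau_k(t)$ be its running time on $[0,t]$ multiplied by its rate, and let $N_k(t)$ count its firings.

The $n$th firing changes $Q$ by $J_{k,n}$ and draws the next unit-mean lifetime $T_{k,n}$. The mean jump $j_k$ is $e_i$ for an arrival at station $i$, and $-R_i$ for a service there. Let $\Gamma_k$ be the covariance of $J_{k,n}-j_kT_{k,n}$. It equals $\sigma_{a,i}^2e_ie_i^{\mathsf T}$ or $\sigma_{s,i}^2R_iR_i^{\mathsf T}+\Theta_i$, respectively.

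Let $Y_i$ be $\mu_i/n_i$ times the total idle time of the servers at $i$. By (3),
$$
\sum_kj_k\tau_k(t)=\epsilon bt+RY(t),\qquad \sum_k\Gamma_k\tau_k(1)=\Sigma+O(\epsilon+|Y(1)|).
$$

Let $\mathcal F_t$ record the initial Markov state and all firings and jumps up to time $t$. Let $\mathcal G_t$ also record the residual lifetimes $\rho_k(t)$. Given $\mathcal F_t$, these residuals are independent, and their laws are determined by the ages. By (2), their conditional means $m_k(t)$ are bounded by some $m_*$. Integrating (2) bounds their conditional second moments by $2m_*^2$.

We have $\sum_{n\le N_k(t)}T_{k,n}=\tau_k(t)+\rho_k(t)-\rho_k(0)$. By Wald's identities,
$$
\widetilde M(t)=\sum_k\sum_{n\le N_k(t)}(J_{k,n}-j_kT_{k,n})
$$
is a $\mathcal G$-martingale, and
$$
\mathbb E[\widetilde M(1)\widetilde M(1)^{\mathsf T}\mid\mathcal F_0]=\sum_k\Gamma_k\,\mathbb E[\tau_k(1)+m_k(1)-m_k(0)\mid\mathcal F_0].
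$$

For a large constant $C_0$, define
$$
X=\epsilon\Big(Q-\sum_kj_km_k+C_0\mathbf 1\Big),\qquad D=\sum_kj_k(\rho_k-m_k),\qquad M=\widetilde M+D-D(0).
$$
The decomposition in Condition N holds, and it shows that $M$ is $\mathcal F$-adapted. Since $\mathbb E[D(t)\mid\mathcal F_t]=0$, the process $M$ is an $\mathcal F$-martingale.

Put $V(t)=\mathbb E[D(t)D(t)^{\mathsf T}\mid\mathcal F_t]$, a bounded function of the ages. Take conditional second moments in the identity $M(1)-D(1)=\widetilde M(1)-D(0)$. The cross terms vanish on both sides. This gives (N3) with $H=\sum_k\Gamma_km_k-V$. Stationarity gives (N1).

Next, $\Xi\le C(1+\sum_kN_k(1))$. Each $N_k(1)$ is at most one plus the number of renewals of $(T_{k,n})_n$ in a fixed interval. These counts are independent of each other and of $\mathcal F_0$. They have all exponential moments, because lifetimes are positive. This proves (N2).

Finally, $Y_i$ increases only when $Q_i<n_i$, and then $X_i\le C\epsilon$. So (N4) follows from (N2) for large $\kappa$. ∎

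*Proof of Lemma 6.* Write $g_0'=\nabla g(X(0))$ and $g_0''=D^2g(X(0))$. On the segment from $X(0)$ to $X(t)$, we have $|D^3g|\le e^\Xi\varphi_3(X(0))$. By (N2), third-order Taylor remainders are therefore controlled by $\mathbb E\varphi_3$. In the same way,
$$
\mathbb E[|g_0''|\,|Y(1)|]\le C\epsilon\big(\nu(\varphi_2)+\mathbb E\varphi_3\big). \tag{17}
$$

Let $\mathcal R$ denote any quantity bounded by the right side of (7). Expand the identity $\mathbb E[g(X(1))-g(X(0))]=0$ and divide by $\epsilon^2$. Using (17) and the martingale property, we get
$$
\mathbb E[b\cdot g_0']+\tfrac12\mathbb E[M(1)^{\mathsf T}g_0''M(1)]+\tfrac1\epsilon\mathbb E\big[(g_0'+\epsilon g_0''M(1))\cdot RY(1)\big]=\mathcal R.
$$

By (N1),
$$
\mathbb E[g_0'':(H(1)-H(0))]=\mathbb E[(g_0''-D^2g(X(1))):H(1)]=\mathcal R.
$$
By (N3) and (17), the first two terms above therefore equal $\mathbb E\mathcal Lg+\mathcal R$.

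In the third term, optional projection replaces $M(1)$ by $M(t)$ under the integral against $dY(t)$. Moreover,
$$
\nabla g(X(t))=g_0'+\epsilon g_0''M(t)+O\big(\epsilon|g_0''|+\epsilon^2e^{2\Xi}\varphi_3(X(0))\big).
$$
So the third term is $\sum_i\nu_i(R_i\cdot\nabla g)+\mathcal R$. This proves (7).

For (8), integrate $D^2g$ from face $i$ in the direction $e_i$. This gives
$$
|R_i\cdot\nabla g(z)|\le Cz_ie^{z_i/(4\kappa\epsilon)}\varphi_2(z)\le C\epsilon\,e^{z_i/(2\kappa\epsilon)}\varphi_2(z).
$$
Insert this bound in (7). ∎

*Proof of Lemma 7.* Extend $\varphi$ to $\mathbb R^d$ as $\varphi(z^+)$, and mollify at scale $r$. This changes $\varphi$ by at most a factor $e$. So we may assume that $|D^j\varphi|\le Cr^{-j}\varphi$ for $j\le3$.

Fix a smooth function $\chi$ with $0\le\chi'\le1$, which equals the identity on $[0,1]$ and is constant on $[2,\infty)$.

*Step 1: the measure $\nu$.* Put $u'=(I-P)^{-1}\mathbf 1$ and $s=\gamma r$, and define
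$$
\psi(z)=\sum_ju_j's\,\chi(z_j/s),\qquad g=\varphi\psi.
$$
If $z_i\le s$, then $R_i\cdot\nabla\psi\ge u_i'-(Pu')_i=1$. Also $|\psi|\le C\gamma r$. For a small fixed $\gamma$, it follows that
$$
R_i\cdot\nabla g\ge\varphi\big(\tfrac12-C\mathbf 1_{\{z_i>s\}}\big),\qquad |D^jg|\le Cr^{1-j}\varphi.
$$
Since $\mathbf 1_{\{z_i>s\}}\le(\kappa\epsilon/s)e^{z_i/(\kappa\epsilon)}$, (N4) gives $\nu_i(\varphi\mathbf 1_{\{z_i>s\}})\le Cr^{-1}\mathbb E\varphi$. Now (7) yields
$$
\nu(\varphi)\le Cr^{-1}\mathbb E\varphi+C(\epsilon/r)\nu(\varphi).
$$
For large $K_0$, we conclude that $\nu(\varphi)\le Cr^{-1}\mathbb E\varphi$.

*Step 2: the functions $\omega_k$.* For a large constant $J$, put $\rho=(J^2\epsilon^2+|\ell|^2)^{1/2}$. Let $w=J^2\epsilon^2/\rho^3$ if $k=1$, and $w=1/\rho$ if $k=2$. Differentiation gives, with constants independent of $J$,
$$
|\nabla\rho|\le C,\qquad \Sigma:D^2\rho\ge cw,\qquad |D^2\rho|\le Cw,\qquad |D^3\rho|\le\frac{Cw}{J\epsilon}.
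$$
For $k=2$, the lower bound holds because the trace of a positive definite $2\times2$ matrix exceeds its largest eigenvalue.

Take $r\ge J\epsilon$ and $g=\varphi\,r\chi(\rho/r)$. Since $w\le1/\rho$, we have $|\nabla g|\le C\varphi$ and
$$
\mathcal Lg\ge c\varphi w-\frac{C\varphi}r,\qquad |D^2g|\le C\varphi\Big(w+\frac1r\Big),\qquad |D^3g|\le\frac{C\varphi}{J\epsilon}\Big(w+\frac1r\Big).
$$
For large $J$, the function $\varphi(w+1/r)$ is an $\epsilon$-weight. Also $\epsilon(w+1/r)\le2$. Thus (7) and Step 1 give
$$
c\,\mathbb E[\varphi w]\le Cr^{-1}\mathbb E\varphi+(C/J)\,\mathbb E[\varphi w].
$$
Fix $J$ large enough to absorb the last term, and take $K_0\ge J$. Since $\omega_k(\ell)\le Jw$, the second assertion follows.

*Step 3: the functional $\nu^*$.* Apply (N4) to the $\kappa\epsilon$-weight $\varphi e^{-z_i/(2\kappa\epsilon)}$. By Step 2,
$$
\nu_i\big(\varphi e^{z_i/(2\kappa\epsilon)}\big)\le\frac\kappa\epsilon\,\mathbb E\big[\varphi e^{-z_i/(2\kappa\epsilon)}\big]\le C\,\mathbb E[\varphi\,\omega_1(z_i)]\le\frac Cr\,\mathbb E\varphi.\qquad∎
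$$

*Proof of Lemma 8.* Let $w=R^{-1}z$ and $V=\sum_ie^{\eta w_i/u_i}$. Since $R^{-1}b=-\beta$, we have $\mathcal LV\le-cV$ for a small fixed $\eta\le1$. Since $w_i\le z_i+\theta u_i\max_jw_j/u_j$, we also have $R_i\cdot\nabla V\le e^{z_i}V^\theta$.

For $n\ge1$, put
$$
g=\frac V{1+V/n},\qquad \varphi=\frac V{(1+V/n)^2},\qquad \tilde\varphi=\frac{V^\theta}{(1+V/n)^2}.
$$
Both $\varphi$ and $\tilde\varphi$ are weights at a fixed scale, uniformly in $n$. As $g$ is a concave increasing function of $V$, we have $\mathcal Lg\le-c\varphi$. Also $R_i\cdot\nabla g\le e^{z_i}\tilde\varphi$, and $|D^jg|\le C\varphi$ for $1\le j\le3$. Inequality (7) and Lemma 7 give
$$
c\,\mathbb E\varphi\le C\,\mathbb E\tilde\varphi+C\epsilon\,\mathbb E\varphi.
$$
Since $\theta<1$, we have $\tilde\varphi\le\gamma\varphi+C_\gamma$ for every $\gamma>0$. Hence $\mathbb E\varphi\le C$. Let $n\to\infty$, use $V\ge e^{c|z|}$, and decrease $\eta$. ∎

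*Proof of Claim 1.* We first study one-dimensional solutions, and then compare $v$ with them.

*One-dimensional solutions.* If $\zeta_k=e_j$ for some $j$, let $Z^{(k)}$ be driven by $\xi$ and reflected on face $j$ only. Otherwise, let it have no reflection. Put
$$
v_k(t,z)=\mathbb P_z\big(\ell_k(Z^{(k)}(t))>0\big).
$$
The process $\zeta_k\cdot Z^{(k)}$ is a one-dimensional Brownian motion with drift, possibly reflected at zero. So $v_k$ depends on $z$ only through $\zeta_k\cdot z$. For $t\le1$ and $1\le j\le3$,
$$
|v_k-\mathbf 1_{\{\ell_k>0\}}|\le Ce^{-4\Lambda|\ell_k|/\sqrt t},\qquad |D^jv_k|\le Ct^{-j/2}e^{-4\Lambda|\ell_k|/\sqrt t}. \tag{18}
$$
Without reflection, this follows from the Gaussian formula. With reflection, apply (6) and Proposition 3 in dimension one to $v_k$ minus the constant $\mathbf 1_{\{\ell_k(z)>0\}}$.

Let $U_k=\int_{t_0}^1v_k\,dt$. By (18), $|\nabla U_k|\le Ce^{-2\Lambda|\ell_k|}$. The identity
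$$
\mathcal LU_k=v_k(1,\cdot)-v_k(t_0,\cdot)
$$
is an ordinary differential equation in $\zeta_k\cdot z$. Solve it for the second derivative, differentiate once more, and use (18). This gives
$$
|D^2U_k|\le Ce^{-2\Lambda|\ell_k|},\qquad |D^3U_k|\le Ce^{-2\Lambda|\ell_k|}\big(1+\omega_1(\ell_k)\big). \tag{19}
$$

*Comparison.* Fix $z\in\mathbb O^\circ$, and put $\rho=\frac14\max(\Delta(z),d_A(z))$. We choose a function $v^z$ that is either a constant, or some $v_k$ with $d_A(z)\le|\ell_k(z)|$. The choice will not depend on $t$. We show that at $(t,z)$, for all $t\in[t_0,1]$,
$$
|D^2(v-v^z)|\le\frac{CF_t(z)}t,\qquad |D^3(v-v^z)|\le\frac{CF_t(z)}t\Big(\frac1{\sqrt t}+\frac1{\delta(z)}\Big). \tag{20}
$$
Integrating (20) over $t$ and using (19) then proves the claim. Put $r=\sqrt t/2$.

*Case 1: $h$ is constant on $\mathbb O\cap B(z,\rho)$.* This includes $\rho=0$, for which we take the constant to be $0$. Let $v^z$ be that constant. By (6), $|v-v^z|\le CF_t(z)$ on $\mathcal C_r(t,z)$. Proposition 3 gives (20).

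*Case 2: $h$ is not constant there.* Then $d_A(z)<\rho$, so $\Delta(z)=4\rho$. Also $|\ell_k(z)|\le\rho$ for some $k$. Every $\ell'$ transversal to $\ell_k$ therefore satisfies $|\ell'(z)|\ge3\rho$.

On $\mathbb O\cap B(z,3\rho)$, the function $h$ is thus a nonconstant monotone function of $\mathbf 1_{\{\ell_k>0\}}$, and so it equals that indicator. Moving from $z$ in the direction $\zeta_k$ shows that $d_A(z)\le|\ell_k(z)|$. Moreover, $Z$ and $Z^{(k)}$ agree until they leave this ball. Take $v^z=v_k$.

If $r\le\rho$, then $v-v_k$ is caloric on $\mathcal C_r(t,z)$. It is bounded there by the probability of leaving $B(z,3\rho)$ before time $t$, which is at most $CF_t(z)$ by (6). Proposition 3 gives (20).

If $r>\rho$, then $F_t(z)\ge e^{-8\Lambda}$. In this case (20) follows by applying Proposition 3 to $v$ and (18) to $v_k$ separately. ∎
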